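\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\sch}{\mathfrak S}
\newcommand{\qsch}{\widetilde{\mathfrak S}}
\newcommand{\gro}{\mathfrak G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\fx}{\mathrm{fix}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\title{An $m$-fold triple quantum Pieri formula in cohomology and $K$-theory}
\author{Claude}
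\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samuel's triple quantum Pieri formula multiplies a quantum double Schubert polynomial by that of a column in an independent alphabet, and his doubled formula does the same for a $k\times2$ rectangle. We prove a cancellation-free formula for every $k\times m$ rectangle, valid in the equivariant quantum $K$-theory of the complete flag variety. It rests on a closed expression, in classical Demazure operators, for quantum $K$-multiplication by any class pulled back from a Grassmannian. The formula extends to a family of dominant permutations that contains the strict and medium shapes. We also show that a rule for all dominant permutations would include a rule for Schur times Schubert products.
\end{abstract}
\maketitle

\section{Introduction}

Let $\qsch_w(x;y)$ be the quantum double Schubert polynomials. Samuel \cite{S} studies their products in independent alphabets,
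$$\qsch_u(x;y)\qsch_v(x;z)=\sum_{w,d}q^dc_{u,v}^{w,d}(y;z)\qsch_w(x;y).$$
His main theorem is a positive formula when the diagram of $v$ is one column, and a second theorem covers the $k\times2$ rectangle. The one-column case has since been lifted to equivariant quantum $K$-theory by Fan, Guo, Li and Xiong \cite{FGLX}, by Naito, Nguyen and Sagaki \cite{NNS}, and, with independent alphabets, by Samuel \cite{SK}.

Here we remove the restriction on the number of columns, in $K$-theory as well as in cohomology. There are three results.
\begin{enumerate}
\item \emph{An $m$-fold Pieri formula} (Theorem \ref{thm:pieri}; in cohomology, Corollary \ref{cor:coh}). For the $k\times m$ rectangle and arbitrary $u$, every triple quantum $K$-theoretic structure constant is a sum over chains of $m$ steps. Each step contributes a nonnegative integer times an explicit product, and the only sign is a global one. In cohomology the steps are those of Sottile's rule \cite{So}, and the formula multiplies by the quantization of any product of factorial elementary polynomials in $x_1,\ldots,x_k$. The cases $m=1,2$ compute the products treated in \cite{S}, with a different indexing. The compatibility condition used there for $m=2$ gives wrong answers for $m=3$ (Example \ref{ex:three}).

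\item \emph{A closed quantum-to-classical formula} (Theorem \ref{thm:qc}). If $\cF$ is pulled back from $\Gr(k,n)$ and $\phi$ is arbitrary, then in $QK_T(\Fl_n)$
$$\cF\star\phi=\sum_\sigma q^{d(\sigma)}D_\sigma\big(\cF\cdot\bar D_{\sigma^{-1}}\phi\big).$$
The sum is over the $k$-Grassmannian permutations, the $D_a$ are the Demazure operators, and $\bar D_a=D_a-1$. This covers Grassmannian Schubert classes of every shape.

In cohomology, the reduction of such coefficients to classical ones is due to Leung and Li \cite{LL}. It was extended to the equivariant constants in \cite{HL} and to the triple constants in \cite{S}. Our formula performs that reduction in one step, so Corollary \ref{cor:coh} can also be reached by those methods. The main new content is $K$-theoretic. There the closest earlier reductions known to us concern Grassmannians themselves \cite{BM} and lines \cite{LM}.

\item \emph{Spaced dominant shapes} (Theorem \ref{thm:spaced}). Rectangles of different heights multiply without quantum corrections when the gaps between the heights are at least the widths. This gives a cancellation-free rule for a family of dominant permutations containing all rectangles and the strict and medium shapes of \cite{S}.
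\end{enumerate}

The proof of (2) recovers quantum multiplication from Seidel operators by localization. This idea underlies the Peterson isomorphism \cite{LSaff,Ka} and its connection with positroid varieties \cite{KLS}. The result is a classical product, but in a twisted Schubert basis, analogous to the permuted-basement Demazure atoms \cite{Al}. We prove a Pieri formula in every such basis, using Brion's vanishing argument \cite{Br} for the signs.

Two limitations should be stated. First, the integer multiplicities in the $K$-theoretic formula are given by an explicit recursion, but that recursion has signs; their nonnegativity is proved geometrically. Second, we do not obtain a positive rule for arbitrary $v$, or even for all dominant $v$. Proposition \ref{prop:hard} shows that the dominant case already contains every classical Schur times Schubert product. The recent general rules for classical Schubert products \cite{HY,La,ST} are of a quite different nature from Pieri formulas.

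Section \ref{sec:def} fixes notation and Section \ref{sec:pieri} states the Pieri formula. Section \ref{sec:qc} proves the reduction, Section \ref{sec:proof} proves the Pieri formula, and Section \ref{sec:dom} treats dominant shapes.

\section{Triple quantum $K$-theoretic structure constants}\label{sec:def}

\subsection{The constants}
Fix $1\leq k<n$. We write $[k]=\{1,\ldots,k\}$, and we also use square brackets for the truth value of a statement. Put $\Inv(w)=\{(a,b):a<b,\ w(a)>w(b)\}$.

Let $T\subset GL_n$ be the diagonal torus, acting on the basis vector $\varepsilon_i$ by the character $t_i$. Let $V_1\subset\cdots\subset V_n$ be the tautological bundles on $\Fl_n$ and put $X_a=[V_a/V_{a-1}]$. We adjoin a second alphabet $\zeta$ and work over $R=\mathbb Z[t_i^{\pm1},\zeta_j^{\pm1}]$. The structure sheaves $\cO^u$ of the Schubert varieties $\overline{B^-uB/B}$ form a basis of $K_T(\Fl_n)$. They also form a basis of $QK_T(\Fl_n)$ over $R[[q_1,\ldots,q_{n-1}]]$. We write $\star$ for the quantum product; every other product is classical.

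Let $\gro_v$ be the double Grothendieck polynomial, normalized by $\gro_v(X;t)=\cO^v$. The triple constants are defined by
$$\gro_v(X;\zeta)\star\cO^u=\sum_{w,d}q^dC_{u,v}^{w,d}(t;\zeta)\,\cO^w.$$
If $v$ is dominant with column heights $h_1\geq\cdots\geq h_m$, then
$$\gro_v(X;\zeta)=\prod_{j=1}^mP_{h_j}(\zeta_j),\qquad\text{where}\quad P_k(\zeta)=\prod_{a=1}^k(1-X_a/\zeta).$$

As usual, cohomology is recovered by setting $X_a=e^{-x_a}$, $t_i=e^{-y_i}$, $\zeta_j=e^{-z_j}$ and taking terms of lowest degree, with $\deg q_i=2$. In particular $c_{u,v}^{w,d}(y;z)$ is the part of $C_{u,v}^{w,d}$ of degree $\ell(u)+\ell(v)-\ell(w)-2\sum_id_i$.

\subsection{Left and right operators}
The group $S_n$ acts on the left by permuting the $t_i$ and fixing $X$, $\zeta$ and $q$. The left Demazure operators $\pi_i$ are defined by
\begin{equation}\label{eq:left}
s_i=\frac{t_i}{t_{i+1}}+\Big(1-\frac{t_i}{t_{i+1}}\Big)\pi_i,
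\end{equation}
and satisfy $\pi_i\cO^u=\cO^{\min(u,s_iu)}$. The right Demazure operators are
$$D_a\phi=\frac{X_{a+1}\phi-X_a\,\phi|_{X_a\leftrightarrow X_{a+1}}}{X_{a+1}-X_a},$$
and satisfy $D_a\cO^u=\cO^{\min(u,us_a)}$. They are $R$-linear and commute with the left action. Put $\bar\pi_i=\pi_i-1$ and
\begin{equation}\label{eq:bar}
\bar D_a=D_a-1=X_aD_aX_{a+1}^{-1}.
\end{equation}
Each of these four families satisfies the braid relations, so $D_\sigma$ and $\bar D_\sigma$ are defined by reduced words. Both have lowest term the divided difference $\partial_\sigma$.

\subsection{The Seidel formula}
The quantum Bruhat graph has an edge $u\to ut_{ab}$, for $a<b$, when no $u(r)$ with $a<r<b$ lies in the cyclic interval running up from $u(a)$ to $u(b)$. Its weight is $q_a\cdots q_{b-1}$ if $u(a)>u(b)$, and $1$ otherwise. We use two facts about the quantum product.
\begin{enumerate}
\item[(A)] \cite{MNS} The left action of $S_n$ is by ring automorphisms of $QK_T(\Fl_n)$.
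\item[(B)] \cite{LNS} For each $j$ there is a sequence $\Gamma_j$ of transpositions such that, for all $u$,
$$[\det V_j]\star\cO^u=t_{u(1)}\cdots t_{u(j)}\sum_p(-1)^{|p|}q^{p}\,\cO^{\mathrm{end}(p)}.$$
Here $p$ runs over the paths from $u$ whose transpositions form a subsequence of $\Gamma_j$, and $|p|$ and $q^p$ are the length and weight of $p$.
\end{enumerate}

Let $\gamma=23\cdots n1$ and $\gamma_k=\gamma^{n-k}$. For a $k$-subset $A\subseteq[n]$ define a degree $d(A)$ by
$$d(A)_r=\min(r,k)-|A\cap[r]|.$$
The next formula is of a well-known type; see \cite{Po,CMP} in cohomology and \cite{BCP} in $K$-theory. We include a proof to fix the conventions.

\begin{lemma}[Seidel formula]\label{lem:seidel}
For $u\in S_n$ we have $\cO^{\gamma_k}\star\gamma_k(\cO^u)=q^{d(u^{-1}[k])}\cO^{\gamma_ku}$.
\end{lemma}
\begin{proof}
Put $\kappa_a=q_a\cdots q_{n-1}$, with $\kappa_n=1$. Define a $q$-linear operator by $\rho(f\cO^u)=\gamma(f)\kappa_{u^{-1}(n)}\cO^{\gamma u}$ for $f\in R$. The map $u\mapsto\gamma u$ preserves the edges of the quantum Bruhat graph. It multiplies the weight of $u\to ut_{ab}$ by $\kappa_b/\kappa_a$ if $u(a)=n$, by $\kappa_a/\kappa_b$ if $u(b)=n$, and by $1$ otherwise. Hence $\rho$ commutes with the operators in (B). By (A), so does $\gamma$.

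The classes $[\det V_j]$ generate $K_T(\Fl_n)$, and therefore generate $QK_T(\Fl_n)$ by Nakayama's lemma. The linear operator $\rho\gamma^{-1}$ is thus quantum multiplication by $\rho(1)$. By (A) again, $\rho^{n-k}(\phi)=\rho^{n-k}(1)\star\gamma_k(\phi)$. Finally $\rho^{n-k}(\cO^u)=\prod_{i>k}\kappa_{u^{-1}(i)}\,\cO^{\gamma_ku}$, and this monomial divided by its value at $u=1$ is $q^{d(u^{-1}[k])}$.
\end{proof}

\section{The $m$-fold Pieri formula}\label{sec:pieri}

\begin{definition}[$\cG_k$, $d(\sigma)$, linking]
Let $\cG_k$ be the set of permutations with no descent outside position $k$. For $\sigma\in\cG_k$ put $d(\sigma)=d(\sigma[k])$. This degree determines $\sigma$, and its entries sum to $\ell(\sigma)$. We say that $\sigma$ \emph{links} $u$ to $w$ if
$$\ell(u\sigma)=\ell(u)-\ell(\sigma)\qquad\text{and}\qquad\ell(w\sigma)=\ell(w)+\ell(\sigma).$$
Equivalently, $\Inv(\sigma)$ is disjoint from $\Inv(u\sigma)$ and contained in $\Inv(w\sigma)$.
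\end{definition}

\begin{definition}[$\fx_k$, $\up_\sigma$, $\wt_\sigma$, $N_\sigma$, $n_\sigma$]\label{def:N}
Let $\sigma,v,v'\in S_n$ and write $\br ab=[\sigma(a)<\sigma(b)]$. Put
$$\fx_k(v,v')=\{v(a):a\leq k,\ v(a)=v'(a)\},\qquad\up_\sigma(v,v')=\{i:\br{v^{-1}(i)}{v'^{-1}(i)}=1\},$$
$$\wt_\sigma(v,v';\zeta)=\prod_{i\in\fx_k(v,v')}\Big(\frac{t_i}{\zeta}-1\Big)\prod_{i\in\up_\sigma(v,v')}\frac{t_i}{\zeta}.$$
Define integers $N_\sigma(v,v')$ recursively, starting from $N_\sigma(v,1)=[v=1]$. If $v'\neq1$, choose $i$ with $s_iv'<v'$, and let
$$a=v^{-1}(i),\quad b=v^{-1}(i+1),\quad f=v'^{-1}(i),\quad e=v'^{-1}(i+1).$$
Set
\begin{equation}\label{eq:rec}
N_\sigma(v,v')=[a>b]\,N_\sigma(s_iv,s_iv')+\theta\,N_\sigma(v,s_iv'),
\end{equation}
where
$$\theta=\begin{cases}[a=e\leq k]-[b=f\leq k]&\text{if $a=e\leq k$ or $b=f\leq k$},\\ \br bf+\br fe-\br ba-\br ae&\text{otherwise.}\end{cases}$$
Proposition \ref{prop:product} shows that the choice of $i$ does not matter. Finally put
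$$n_\sigma(v,v')=(-1)^{\ell(v')-\ell(v)-k+|\fx_k(v,v')|}N_\sigma(v,v').$$
\end{definition}

\begin{theorem}[The $m$-fold Pieri formula]\label{thm:pieri}
The integers $n_\sigma(v,v')$ are nonnegative. For every $m\geq1$ and $u\in S_n$,
$$\Big(\prod_{j=1}^mP_k(\zeta_j)\Big)\star\cO^u=\sum_{\sigma,w}(-1)^{\ell(w)-\ell(u)-km}q^{d(\sigma)}\sum_{v_0,\ldots,v_m}\ \prod_{j=1}^mn_\sigma(v_{j-1},v_j)\,\wt_\sigma(v_{j-1},v_j;\zeta_j)\;\cO^w.$$
The outer sum is over the $\sigma\in\cG_k$ and $w\in S_n$ such that $\sigma$ links $u$ to $w$. The inner sum is over the chains $u\sigma=v_0\leq v_1\leq\cdots\leq v_m=w\sigma$ in Bruhat order.
\end{theorem}

Every term of the inner sum is a polynomial in the $t_i/\zeta_j-1$ with nonnegative coefficients, so no cancellation occurs.

To state the formula in cohomology, let $\mathcal Q$ be the quantization map, which sends $\sch_w(x;y)$ to $\qsch_w(x;y)$ and is linear over the coefficient variables. Let
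$$E_{p,k}(x;z)=\sum_{1\leq i_1<\cdots<i_p\leq k}\ \prod_{r=1}^p(x_{i_r}-z_{i_r-r+1}),$$
with $E_{p,k}=0$ for $p<0$. Write $v\xrightarrow{k}v'$ for Sottile's relation: $v'=vt_{a_1b_1}\cdots t_{a_rb_r}$ with $r\geq0$, where $a_i\leq k<b_i$, the $a_i$ are distinct, the $b_i$ weakly decrease, and each transposition raises the length by one.

\begin{corollary}[Cohomology, all degrees]\label{cor:coh}
Let $u\in S_\infty$, let $0\leq p_1,\ldots,p_m\leq k$, and let $z^{(1)},\ldots,z^{(m)}$ be alphabets. Then
$$\qsch_u(x;y)\,\mathcal Q\Big(\prod_{j=1}^mE_{p_j,k}(x;z^{(j)})\Big)=\sum_{\sigma,w}q^{d(\sigma)}\sum_{v_0,\ldots,v_m}\ \prod_{j=1}^mE_{p_j-k+|F_j|,\,|F_j|}(y_{F_j};z^{(j)})\;\qsch_w(x;y).$$
Here $\sigma\in\cG_k$ links $u$ to $w$, the chains are $u\sigma=v_0\xrightarrow{k}\cdots\xrightarrow{k}v_m=w\sigma$, and $F_j=\fx_k(v_{j-1},v_j)$. In particular, for the $k\times m$ rectangle a chain has weight $\prod_j\prod_{i\in F_j}(y_i-z_j)$.
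\end{corollary}

Both statements are proved in Section \ref{sec:proof}.

\begin{example}
Take $n=3$, $k=1$, $m=2$, $u=213$ and $\sigma=s_1$, so that $u\sigma=123$ and $q^{d(\sigma)}=q_1$. The contributing chains lie in $123<213<312$, and all their steps have $n_\sigma=1$. The coefficient of $q_1\cO^{132}$ comes from the three chains ending at $312$, and equals
$$\Big(\frac{t_1}{\zeta_1}-1\Big)\frac{t_2}{\zeta_2}+\frac{t_2}{\zeta_1}\frac{t_2}{\zeta_2}+\frac{t_2}{\zeta_1}\Big(\frac{t_3}{\zeta_2}-1\Big).$$
Its lowest term $1$ is the coefficient of $q_1\qsch_{132}$ in $\qsch_{213}(x;y)\qsch_{312}(x;z)$.
\end{example}

\begin{example}[Three columns]\label{ex:three}
In \cite{S}, two Pieri steps in the quantum Bruhat graph are compatible when they have no transposition in common. Pairwise compatibility does not give the formula for $m=3$. Take $k=2$, $u=1324$, $w=3142$, $\sigma=s_2$ and $y=0$. Then $u\sigma=1234$ and $w\sigma=3412$. By Corollary \ref{cor:coh}, the coefficient of $q_2z_2z_3\qsch_w$ is the multiplicity of $s_{(2,2)}$ in $e_2e_1^2$, which is $1$. However, the two chains
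$$1324\xrightarrow{t_{24}t_{13}}2413\xrightarrow{t_{14}}3412\xrightarrow{t_{23}}3142,\qquad1324\xrightarrow{t_{24}t_{13}}2413\xrightarrow{t_{23}}2143\xrightarrow{t_{14}}3142$$
both have weight $q_2z_2z_3$, and neither repeats a transposition.
\end{example}

\section{Quantum-to-classical reduction}\label{sec:qc}

\begin{theorem}[Grassmannian factor]\label{thm:qc}
Let $\cF\in K_T(\Fl_n)$ be pulled back from $\Gr(k,n)$. For every $\phi\in K_T(\Fl_n)$,
$$\cF\star\phi=\sum_{\sigma\in\cG_k}q^{d(\sigma)}D_\sigma\big(\cF\cdot\bar D_{\sigma^{-1}}\phi\big).$$
\end{theorem}

We first construct a basis adapted to these operators.

\begin{definition}[Twisted Schubert classes $\cO^v_\sigma$]\label{def:twist}
Fix $\sigma\in S_n$ and put $\cO_\sigma^{w_0}=\cO^{w_0}$. If $s_iv<v$, then passing from $v$ to $s_iv$ removes one pair from $\Inv(v)$. Put $\cO_\sigma^{s_iv}=\bar\pi_i\cO^v_\sigma$ if this pair lies in $\Inv(\sigma)$, and $\cO_\sigma^{s_iv}=\pi_i\cO^v_\sigma$ otherwise.
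\end{definition}

\begin{lemma}\label{lem:twist}
The classes $\cO_\sigma^v$ are well defined and have the following properties.
\begin{enumerate}
\item[(i)] $\cO^v_\sigma\in\cO^v+\sum_{v'>v}\mathbb Z\cO^{v'}$. In particular they form a basis.
\item[(ii)] $\bar D_{\sigma^{-1}}\cO^u=\cO_\sigma^{u\sigma}$ if $\Inv(\sigma)\cap\Inv(u\sigma)=\emptyset$, and $\bar D_{\sigma^{-1}}\cO^u=0$ otherwise.
\item[(iii)] $D_\sigma\cO_\sigma^{w\sigma}=\cO^w$ if $\Inv(\sigma)\subseteq\Inv(w\sigma)$, and $D_\sigma\cO_\sigma^{w\sigma}=0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Two descending paths from $w_0$ to $v$ differ by commutations and braid moves, and commutations cause no difficulty. A braid move reverses the order in which three pairs $(a,b)$, $(a,c)$, $(b,c)$ are removed. The middle pair has the same status with respect to $\Inv(\sigma)$ as at least one of the others. So we need
$$\pi_i^{\alpha}\pi_{i+1}^{\beta}\pi_i^{\delta}=\pi_{i+1}^{\delta}\pi_i^{\beta}\pi_{i+1}^{\alpha}\qquad\text{whenever }\beta\in\{\alpha,\delta\},$$
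where the superscripts record the presence of a bar. For $\alpha=\beta=\delta$ this is a braid relation. Changing one outer superscript changes both sides by the same product of two operators. Thus the classes are well defined, and (i) follows from the subword property.

(ii) We have $\bar D_a\cO^{w_0}=\bar\pi_{n-a}\cO^{w_0}$, and left and right operators commute. Hence $\bar D_{\sigma^{-1}}\cO^{w_0}$ is obtained by applying barred left operators along a path from $w_0$ to $w_0\sigma$. This path removes exactly the pairs in $\Inv(\sigma)$, which proves (ii) for $u=w_0$.

Assume (ii) for $u$ and let $s_iu<u$. Put $v=u\sigma$, $a=v^{-1}(i)$ and $b=v^{-1}(i+1)$, so that $\sigma(a)>\sigma(b)$. If $a>b$, then $\pi_i\cO_\sigma^v=\cO_\sigma^{s_iv}$, and the disjointness condition is the same for $u$ and $s_iu$. If $a<b$, then $(a,b)\in\Inv(\sigma)\cap\Inv(s_iv)$ and $\pi_i\cO^v_\sigma=\pi_i\bar\pi_i\cO_\sigma^{s_iv}=0$. In both cases, applying $\pi_i$ gives (ii) for $s_iu$.

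(iii) Use descending induction on $v=w\sigma$, the case $v=w_0$ being clear. Let $s_iv<v$. If the pair removed is not in $\Inv(\sigma)$, then $s_iw<w$, the containment condition is unchanged, and we apply $\pi_i$. If it is in $\Inv(\sigma)$, the condition fails for $s_iv$. In that case $s_iw>w$, so $\bar\pi_i\cO^w=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
Both sides are $R$-bilinear in $(\cF,\phi)$, and by (A) both are equivariant for the left action. The class $\cO^{\gamma_k}$ is pulled back from a $T$-fixed point of $\Gr(k,n)$. By localization, its $S_n$-translates span $K_T(\Gr(k,n))$ over the fraction field of $R$. It therefore suffices to take $\cF=\cO^{\gamma_k}$ and $\phi=\gamma_k(\cO^u)$.

The term indexed by $\sigma$ is then $q^{d(\sigma)}D_\sigma(\cO^{\gamma_k}\cdot\gamma_k(\bar D_{\sigma^{-1}}\cO^u))$. Let $W_k=S_k\times S_{n-k}$. Lemma \ref{lem:seidel} at $q=0$ says that $\cO^{\gamma_k}\cdot\gamma_k(\cO^v)$ is $\cO^{\gamma_kv}$ for $v\in W_k$, and $0$ otherwise. Since $W_k$ is a lower ideal in Bruhat order, Lemma \ref{lem:twist}(i),(ii) show that the term vanishes unless $u\sigma\in W_k$.

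Exactly one $\sigma\in\cG_k$ has $u\sigma\in W_k$. It is the shortest permutation with $\sigma[k]=u^{-1}[k]$, and it satisfies $\ell(u\sigma)=\ell(u)-\ell(\sigma)$. For this $\sigma$, the class $\bar D_{\sigma^{-1}}\cO^u$ is $\cO^{u\sigma}$ plus an integer combination of classes $\cO^{u\sigma'}$ with $\ell(\sigma')<\ell(\sigma)$. None of these $u\sigma'$ lies in $W_k$. The right side of the theorem is thus $q^{d(\sigma)}D_\sigma\cO^{\gamma_ku\sigma}$.

The permutation $\gamma_ku\sigma$ has its $k$ largest values first, so its inversions include those of $\sigma$. Hence $D_\sigma\cO^{\gamma_ku\sigma}=\cO^{\gamma_ku}$, and Lemma \ref{lem:seidel} finishes the proof.
\end{proof}

Combining the theorem with Lemma \ref{lem:twist}(ii),(iii) gives its form for individual coefficients.

\begin{corollary}\label{cor:qc}
The coefficient of $q^d\cO^w$ in $\cF\star\cO^u$ vanishes unless $d=d(\sigma)$ for some $\sigma\in\cG_k$ linking $u$ to $w$. In that case it is the coefficient of $\cO_\sigma^{w\sigma}$ in the classical product $\cF\cdot\cO_\sigma^{u\sigma}$.
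\end{corollary}

\section{Proof of the Pieri formula}\label{sec:proof}

Fix any $\sigma\in S_n$ and a single variable $\zeta$. Put $\tau_i=t_i/\zeta$ and write
$$P_k(\zeta)\cdot\cO_\sigma^v=\sum_{v'}M(v,v')\,\cO_\sigma^{v'}.$$
By Lemma \ref{lem:twist}(i), only $v'\geq v$ occur.

\subsection{The equivariant weights}

\begin{proposition}\label{prop:product}
We have
$$M(v,v')=N_\sigma(v,v')\prod_{i\in\fx_k(v,v')}(1-\tau_i)\prod_{i\in\up_\sigma(v,v')}\tau_i.$$
\end{proposition}
\begin{proof}
Let $\omega_{ae}(\tau)=1-\tau$ if $a=e\leq k$, and $\omega_{ae}(\tau)=\tau^{\br ae}$ otherwise. The claim is that $M(v,v')$ is $N_\sigma(v,v')$ times $\prod_j\omega_{v^{-1}(j),v'^{-1}(j)}(\tau_j)$. For $v'=1$ this follows by restricting to the fixed point $1$. We use induction on $\ell(v')$.

Take $i,a,b,e,f$ as in Definition \ref{def:N}. Put $\tau=\tau_i$, $\tau'=\tau_{i+1}$ and $\xi=\tau/\tau'$. From \eqref{eq:left}, Definition \ref{def:twist} and $\pi_i^2=\pi_i$ we get
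\begin{equation}\label{eq:action}
s_i\cO_\sigma^v=\xi^{\br ba}\cO_\sigma^v+[a>b](1-\xi)\,\cO_\sigma^{s_iv}.
\end{equation}
Multiplication by $P_k(\zeta)$ commutes with $s_i$. Comparing coefficients of $\cO_\sigma^{s_iv'}$ gives
\begin{equation}\label{eq:M}
s_iM(v,v')=[a>b]\,M(s_iv,s_iv')+\frac{\xi^{\br ba}M(v,s_iv')-\xi^{\br fe}s_iM(v,s_iv')}{1-\xi}.
\end{equation}
The factors with $j\neq i,i+1$ are common to all terms, and we omit them. We must show that the right side is $N_\sigma(v,v')\Omega$, where $\Omega=\omega_{be}(\tau)\omega_{af}(\tau')$. By induction its first term is $[a>b]N_\sigma(s_iv,s_iv')\Omega$. Its second term is $N_\sigma(v,s_iv')\Theta$, where
$$\Theta=\frac{\tau^{\br ba}\tau'^{\br ab}\omega_{ae}(\tau)\omega_{bf}(\tau')-\tau^{\br fe}\tau'^{\br ef}\omega_{bf}(\tau)\omega_{ae}(\tau')}{\tau'-\tau}.$$
It remains to prove that $\Theta=\theta\Omega$.

If $b=e$ or $a=f$, the two terms of the numerator are the same monomial, and $\Theta=\theta=0$. Otherwise $\Omega=\tau^{\br be}\tau'^{\br af}$. Since $\Theta$ is bilinear in $\omega_{ae}$ and $\omega_{bf}$, we first replace these by monomials of degrees $\alpha$ and $\beta$. Here $\alpha=\br ae$ if $a\neq e$, and $\alpha\in\{0,1\}$ if $a=e$; likewise for $\beta$. For distinct $g,h,l$ we have $\br gh+\br hl-\br gl\in\{0,1\}$. So after division by $\Omega$, the numerator is a difference of two squarefree monomials in $\tau,\tau'$ of equal degree. Comparing their exponents of $\tau$ gives
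$$\Theta/\Omega=\beta+\br fe-\br ba-\alpha.$$
This is $\theta$ when neither weight is $1-\tau$. By bilinearity, the quotient is $1$ if only $\omega_{ae}$ is $1-\tau$, is $-1$ if only $\omega_{bf}$ is, and is $0$ if both are. These are the remaining values of $\theta$.
\end{proof}

\begin{lemma}[Fixed values]\label{lem:fixed}
Suppose $N_\sigma(v,v')\neq0$ and $j\in\fx_k(v,v')$. Then $\varepsilon_j\in V_k$ at every point of the Richardson variety $\overline{B^-vB/B}\cap\overline{Bv'B/B}$.
\end{lemma}
\begin{proof}
Put $r_x(h,j)=\#\{g\leq h:x(g)\leq j\}$. We claim that if $N_\sigma(v,v')\neq0$ and $v(h)=v'(h)=j$, then
$$r_v(h-1,j-1)=r_{v'}(h-1,j-1).$$
This is clear for $v'=1$, and we induct using \eqref{eq:rec}. If $j\notin\{i,i+1\}$, left multiplication by $s_i$ changes neither the value at $h$ nor the count, so the claim is inherited from whichever term is nonzero. Otherwise $h=b=e$ or $h=a=f$. Then $\theta=0$, which forces $a>b$ and $N_\sigma(s_iv,s_iv')\neq0$. Recall also that $f>e$. On passing to $(s_iv,s_iv')$ and the value $s_i(j)$, both counts are unchanged if $h=b=e$, and both increase by one if $h=a=f$. The claim follows.

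Now let $h=v^{-1}(j)\leq k$. By the claim, $r_v$ and $r_{v'}$ agree at all four points of $\{h-1,h\}\times\{j-1,j\}$. Rank functions are monotone in Bruhat order, so $x(h)=j$ for every $x\in[v,v']$. At a point of the Richardson variety, each nonzero Pl\"ucker coordinate of $V_k$ is indexed by $x[k]$ for some such $x$. All these sets contain $j$, so $\varepsilon_j\in V_k$.
\end{proof}

\subsection{The signs}

\begin{proposition}\label{prop:sign}
For all $v,v'$ we have $n_\sigma(v,v')\geq0$.
\end{proposition}
\begin{proof}
We may assume $N_\sigma(v,v')\neq0$.

\emph{Step 1: the dual basis.} Let $\{\mathcal D_x\}$ be dual to $\{\cO_\sigma^x\}$ under the equivariant Euler characteristic $\chi_T$. Then $\mathcal D_1$ is the class of the point $B/B$. Define $\pi_i'$ by \eqref{eq:left} with $t_i/t_{i+1}$ inverted; this is the Demazure operator for $B$-stable Schubert varieties. Suppose that $s_ix>x$, with new inversion $(e,f)$. Dualizing \eqref{eq:action} gives
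$$s_i\mathcal D_x=\xi^{-\br fe}\mathcal D_x+(1-\xi^{-1})\mathcal D_{s_ix}.$$
Thus $\mathcal D_{s_ix}=\pi_i'\mathcal D_x$ if $(e,f)\in\Inv(\sigma)$, and $\mathcal D_{s_ix}=(\pi_i'-1)\mathcal D_x$ otherwise.

\emph{Step 2: resolutions.} Let $Y'$ and $Y''$ be Bott--Samelson resolutions of $\overline{Bv'B/B}$ and $\overline{B^-vB/B}$. Their boundary divisors correspond to the letters of the chosen reduced words. We index them by the inversions that these letters create or remove: $E'_{ef}$ for $(e,f)\in\Inv(v')$, and $E''_{ef}$ for $e<f$ with $(e,f)\notin\Inv(v)$.

Adding a letter on the left applies a Demazure operator to a pushed-forward class. Twisting by the ideal of the new boundary divisor subtracts the identity from that operator. Hence $\cO^v_\sigma$ and $\mathcal D_{v'}$ are the pushforwards of $\cO_{Y''}(-\Delta'')$ and $\cO_{Y'}(-\Delta')$, where
$$\Delta''=\sum_{(e,f)\in\Inv(\sigma)}E''_{ef},\qquad\Delta'=\sum_{(e,f)\notin\Inv(\sigma)}E'_{ef}.$$
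We also need the standard divisor formula \cite{De}: for $\lambda\in\mathbb Z^n$, the line bundle $\prod_aX_a^{-\lambda_a}$ pulls back to the divisor classes
\begin{equation}\label{eq:div}
\sum(\lambda_e-\lambda_f)E'_{ef}\ \text{ on }Y',\qquad\sum(\lambda_e-\lambda_f)E''_{ef}\ \text{ on }Y''.
\end{equation}

Let $Y=Y'\times_{\Fl_n}Y''$. Since $B^-B$ is open in $GL_n$, Kleiman's theorem applies to the two resolutions and to all their boundary strata, as in \cite{Br}. So $Y$ is smooth of dimension $\ell(v')-\ell(v)$, and the $E'_{ef}$ and $E''_{ef}$ induce a simple normal crossing divisor on it. Off this divisor, $Y$ embeds in the Richardson variety. With $\Delta=\Delta'+\Delta''$, transversality gives
$$M(v,v')=\chi_T\big(Y,P_k(\zeta)\cdot\cO_Y(-\Delta)\big).$$

\emph{Step 3: a general section.} By Lemma \ref{lem:fixed}, on $Y$ we have an equivariant splitting
$$V_k=V'\oplus\bigoplus_{j\in\fx_k(v,v')}\mathbb C\varepsilon_j,$$
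with $V'$ a subbundle of a trivial bundle. Cancel the factors $1-\tau_j$ against those in Proposition \ref{prop:product}, and then set $\zeta$ and all $t_i$ equal to $1$. By the Koszul complex,
$$N_\sigma(v,v')=\chi(Z,\cO_Z(-\Delta)),$$
where $Z$ is the zero locus of a general section of the globally generated bundle $V'^*$. By Bertini's theorem, $Z$ is smooth of dimension $\ell(v')-\ell(v)-k+|\fx_k(v,v')|$ and is transverse to all boundary strata.

\emph{Step 4: vanishing.} Put
$$A_0=\sum\big(\sigma(f)-\sigma(e)\big)E'_{ef}-\sum\big(\sigma(f)-\sigma(e)\big)E''_{ef},\qquad H=\sum(f-e)E'_{ef}.$$
By \eqref{eq:div}, $A_0$ is linearly trivial and $H$ is pulled back from an ample divisor. Every component of $Z$ meets the complement of the boundary, so $H$ is nef and big on it. The same then holds for the $\mathbb Q$-divisor $A=(nA_0+H)/n^2$.

The coefficients of $A$ lie in $(-1,1)$ and have the same signs as those of $A_0$. Hence $\lceil A\rceil=\Delta$. The Kawamata--Viehweg theorem \cite[Theorem 9.1.18]{Laz}, in its Serre dual form, now gives $H^i(Z,\cO_Z(-\Delta))=0$ for $i<\dim Z$. Therefore
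$$n_\sigma(v,v')=\dim H^{\dim Z}(Z,\cO_Z(-\Delta))\geq0.\qedhere$$
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:pieri}]
Proposition \ref{prop:product} says that
$$M(v,v')=(-1)^{\ell(v')-\ell(v)-k}\,n_\sigma(v,v')\,\wt_\sigma(v,v';\zeta),$$
and $n_\sigma\geq0$ by Proposition \ref{prop:sign}. Apply Corollary \ref{cor:qc} to $\cF=\prod_jP_k(\zeta_j)$. The product there is classical, so its $m$ factors can be applied one at a time. Their signs multiply to $(-1)^{\ell(w\sigma)-\ell(u\sigma)-km}$, and $\ell(w\sigma)-\ell(u\sigma)=\ell(w)-\ell(u)+2\ell(\sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coh}]
Taking lowest terms in Theorem \ref{thm:qc} gives
$$F\star\phi=\sum_{\sigma\in\cG_k}q^{d(\sigma)}\partial_\sigma(F\cdot\partial_{\sigma^{-1}}\phi)$$
in $QH_T^*(\Fl_n)$, for every $F$ symmetric in $x_1,\ldots,x_k$. The $\qsch_w(x;y)$ represent the Schubert classes \cite{LS}, so for large $n$ the polynomial $\mathcal Q(F)$ represents the class $F$. It follows that the coefficient of $q^{d(\sigma)}\qsch_w$ in $\qsch_u\mathcal Q(F)$ is that of $\sch_{w\sigma}$ in $F\sch_{u\sigma}$ when $\sigma$ links $u$ to $w$, and that all other coefficients vanish. Now apply $m$ times the classical formula \cite[Theorem 7.1]{SM}
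$$\sch_v(x;y)E_{p,k}(x;z)=\sum_{v\xrightarrow{k}v'}E_{p-k+|\fx_k(v,v')|,\,|\fx_k(v,v')|}(y_{\fx_k(v,v')};z)\,\sch_{v'}(x;y).\qedhere$$
\end{proof}

\section{Dominant shapes}\label{sec:dom}

\begin{definition}[Spaced dominant permutations]
Let $\mu$ be dominant, with $m_i$ columns of height $k_i$, where $k_1<\cdots<k_r$. We call $\mu$ \emph{spaced} if $k_i+m_i\leq k_{i+1}$ for all $i<r$.
\end{definition}

The strict shapes of \cite{S} are the spaced shapes with all $m_i=1$, and the medium shapes are those with all $m_i\leq2$.

\begin{theorem}\label{thm:spaced}
Let $\mu\in S_n$ be spaced, and let $\cF_i=\prod_jP_{k_i}(\zeta_j)$, where $j$ runs over the columns of height $k_i$. Then
$$\gro_\mu(X;\zeta)=\cF_1\star\cdots\star\cF_r.$$
Consequently $r$ applications of Theorem \ref{thm:pieri} express
$$(-1)^{\ell(w)-\ell(u)-\ell(\mu)}C_{u,\mu}^{w,d}(t;\zeta)$$
without cancellation as an element of $\mathbb Z_{\geq0}[t_i/\zeta_j-1]$. Likewise $r$ applications of Corollary \ref{cor:coh} express $c_{u,\mu}^{w,d}(y;z)$ as a sum of products of differences $y_i-z_j$.
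\end{theorem}
\begin{proof}
By induction it suffices to prove the following. If $\cF$ is a symmetric polynomial in $X_1,\ldots,X_k$ of degree at most $m$ in each variable, and $\phi$ is symmetric in $X_1,\ldots,X_{k+m}$, then $\cF\star\phi=\cF\cdot\phi$. We show that the terms with $\sigma\neq1$ in Theorem \ref{thm:qc} vanish.

Suppose that $\sigma\neq1$ and $\bar D_{\sigma^{-1}}\phi\neq0$. Since $\bar D_a\phi=0$ for $a<k+m$, no such $a$ has $s_a\sigma<\sigma$. Let $b=\sigma(k+1)$, which is at most $k$. It follows that none of $b,b+1,\ldots,k+m$ lies in $\sigma[k]$. Hence $\sigma(k)>k+m$, and $\sigma(k+1+j)=b+j$ for $0\leq j\leq m$.

We therefore have a reduced factorization $\sigma=\sigma's_{k+m}\cdots s_k$ with $\sigma'(k+j)=b+j$ for $0\leq j\leq m$. For $0\leq j<m$ we get $\sigma's_{k+j}=s_{b+j}\sigma'>\sigma'$. Thus $\psi=\bar D_{\sigma'^{-1}}\phi$ satisfies
$$\bar D_{k+j}\psi=\bar D_{\sigma'^{-1}}\bar D_{b+j}\phi=0,$$
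so $\psi$ is symmetric in $X_k,\ldots,X_{k+m}$. By \eqref{eq:bar},
$$\bar D_{\sigma^{-1}}\phi=X_k\,D_k\cdots D_{k+m}\big(X_{k+m+1}^{-1}\psi\big)=X_k\psi',$$
where $\psi'$ is symmetric in $X_k,\ldots,X_{k+m+1}$.

Finally $D_\sigma=D_{\sigma'}D_{k+m}\cdots D_k$. For $1\leq j\leq m+1$, the class $D_{k+m}\cdots D_k(X_k^j)$ is the pushforward of $\cO(-j)$ along a $\mathbb P^{m+1}$-bundle, which is zero. Hence $D_\sigma(\cF X_k\psi')=0$.
\end{proof}

Classically, multiplication by any dominant Schubert polynomial is an iterated Pieri product. In the quantum ring the dominant shapes are much richer.

\begin{proposition}\label{prop:hard}
Let $\lambda$ be a partition and $u,w\in S_n$. The coefficient of $\sch_w(x)$ in $s_\lambda(x_1,\ldots,x_k)\sch_u(x)$ equals a constant $c_{\hat u,\mu}^{w',d}(0;0)$ with $\mu$ dominant.
\end{proposition}
\begin{proof}
Let $\alpha\in S_r$ be dominant with code $\lambda$, and work in $S_{n+r}$. Put $v=1^k\times\alpha$. The polynomial $\sch_v$ involves only $x_1,\ldots,x_{k+r}$, and it becomes $s_\lambda(x_1,\ldots,x_k)$ when $x_{k+1}=\cdots=x_{k+r}=0$.

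Form $\hat u$ and $\hat w$ by inserting $n+1,\ldots,n+r$ after position $k$. The corresponding embedding $\Fl_n\to\Fl_{n+r}$ of Bergeron and Sottile \cite{BS} maps the Richardson variety of $(u,w)$ onto that of $(\hat u,\hat w)$, and it pulls $x_{k+1},\ldots,x_{k+r}$ back to zero. So the coefficient in question is $c_{\hat u,v}^{\hat w,0}(0;0)$.

The permutation $\mu=\gamma_kv$, with $\gamma_k$ taken in $S_{n+r}$, has code $((n+r-k)^k,\lambda)$ and is dominant. By the non-equivariant cohomological limit of Lemma \ref{lem:seidel}, its class is the quantum product of the classes of $\gamma_k$ and $v$. A second application of that lemma gives
$$c_{\hat u,v}^{\hat w,0}(0;0)=c_{\hat u,\mu}^{\gamma_k\hat w,\,d(\hat w^{-1}[k])}(0;0).\qedhere$$
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} P. Alexandersson, \emph{Non-symmetric Macdonald polynomials and Demazure--Lusztig operators}, S\'em. Lothar. Combin. 76 (2019).
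\bibitem{BS} N. Bergeron and F. Sottile, \emph{Schubert polynomials, the Bruhat order, and the geometry of flag manifolds}, Duke Math. J. 95 (1998), 373--423.
\bibitem{Br} M. Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra 258 (2002), 137--159.
\bibitem{BCP} A. Buch, P.-E. Chaput and N. Perrin, \emph{Seidel and Pieri products in cominuscule quantum $K$-theory}, preprint, 2023.
\bibitem{BM} A. Buch and L. Mihalcea, \emph{Quantum $K$-theory of Grassmannians}, Duke Math. J. 156 (2011), 501--538.
\bibitem{CMP} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Affine symmetries of the equivariant quantum cohomology ring of rational homogeneous spaces}, Math. Res. Lett. 16 (2009), 7--21.
\bibitem{De} M. Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 53--88.
\bibitem{FGLX} N. Fan, P. Guo, C. Li and R. Xiong, \emph{Schubert calculus in the eye of the storm}, arXiv:2611.25956.
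\bibitem{HY} R. Hodges and H. Yin, \emph{The weight of three flags}, arXiv:2612.45309.
\bibitem{HL} Y. Huang and C. Li, \emph{On equivariant quantum Schubert calculus for $G/P$}, J. Algebra 441 (2015), 21--56.
\bibitem{Ka} S. Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, arXiv:1805.01718.
\bibitem{KLS} A. Knutson, T. Lam and D. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013), 1710--1752.
\bibitem{La} T. Lam, \emph{A combinatorial rule for Schubert multiplication}, arXiv:2612.22673.
\bibitem{LSaff} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. 204 (2010), 49--90.
\bibitem{LS} T. Lam and M. Shimozono, \emph{Quantum double Schubert polynomials represent Schubert classes}, Proc. Amer. Math. Soc. 142 (2014), 835--850.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.
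\bibitem{LNS} C. Lenart, S. Naito and D. Sagaki, \emph{A general Chevalley formula for semi-infinite flag manifolds and quantum $K$-theory}, Selecta Math. 30 (2024); arXiv:2010.06143.
\bibitem{LL} N. C. Leung and C. Li, \emph{Classical aspects of quantum cohomology of generalized flag varieties}, Int. Math. Res. Not. (2012), 3706--3722.
\bibitem{LM} C. Li and L. Mihalcea, \emph{$K$-theoretic Gromov--Witten invariants of lines in homogeneous spaces}, Int. Math. Res. Not. (2014).
\bibitem{MNS} L. Mihalcea, H. Naruse and C. Su, \emph{Left Demazure--Lusztig operators on equivariant (quantum) cohomology and $K$-theory}, Int. Math. Res. Not. (2022).
\bibitem{NNS} S. Naito, K. Nguyen Duc and D. Sagaki, \emph{Pieri formula for the torus-equivariant quantum $K$-theory of flag manifolds of type $A$}, arXiv:2611.29505.
\bibitem{Po} A. Postnikov, \emph{Symmetries of Gromov--Witten invariants}, arXiv:math/0009174.
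\bibitem{SM} M. J. Samuel, \emph{A Molev--Sagan type formula for double Schubert polynomials}, J. Pure Appl. Algebra 228 (2024), 107636.
\bibitem{S} M. J. Samuel, \emph{Triple quantum Schubert calculus}, with an appendix by T. Xiao and Y. Yue, arXiv:2610.31533.
\bibitem{SK} M. J. Samuel, \emph{Triple quantum $K$-theoretic Schubert calculus}, arXiv:2612.01878.
\bibitem{So} F. Sottile, \emph{Pieri's formula for flag manifolds and Schubert polynomials}, Ann. Inst. Fourier 46 (1996), 89--110.
\bibitem{ST} H. Spink and V. Tewari, \emph{A nonnegative formula for Schubert structure constants}, arXiv:2612.18835.
\end{thebibliography}

\end{document}
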